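\documentclass[a4paper,12pt,centertags]{amsart}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\operatorname{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Es}{\mathscr{E}}
\newcommand{\Ys}{\mathscr{Y}}

\begin{document}
\title[Burgers equation with random initial conditions]
  {Almost critical random initial conditions
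   for the Burgers equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random initial condition, Burgers equation, critical spaces}
\begin{abstract}
  We give a short proof of the theorem of Bl\"omker, Cannizzaro and
  Romito on the Burgers equation with logarithmically sub--critical
  Gaussian initial conditions. The time weight in their statement
  needs a correction, and we prove the theorem with the optimal weight.
\end{abstract}
\maketitle

\section{Introduction}

This note is about local existence and uniqueness for the periodic
Burgers equation
\begin{equation}\label{e:burgers}
  \partial_t u - u_{xx} = (u^2)_x,
\end{equation}
started from a Gaussian field that is smoother than the critical space
$\Cs^{-1}$ only by a power $\nu$ of a logarithm. Random data have been
used to solve evolution equations at low regularity since the work of
Bourgain \cite{Bou} and of Burq and Tzvetkov \cite{BT}. For recent
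results on sub--critical heat equations see \cite{CM}.

The almost critical case was taken up by Bl\"omker, Cannizzaro and
Romito, and their result \cite[Theorem 6.4]{BCR} is the one they single
out as their main contribution.\footnote{Statements and numbers from
\cite{BCR} refer to the arXiv version of July 2017.} They subtract the
linear evolution, estimate its square in the second Wiener chaos, split
the mixed term into paraproducts, and substitute the equation into its
worst term. A contraction in logarithmic Besov spaces, followed by an
approximation argument, then leads back to \eqref{e:burgers}.
We show that one bilinear estimate and one Gaussian tail bound can
replace this construction. The following questions describe the outcome.

\begin{enumerate}
\item\textbf{Is the statement the same?}
  It is, except for one exponent that has to be changed. In \cite{BCR}
  the remainder is asserted to be $O(t^{-\beta})$ at $t=0$, with
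  $\beta\in(\frac14,\frac12)$. This is false: we prove that almost
  surely no such solution exists, and locate the slip in
  Remark~\ref{r:slip}. We prove the theorem with $\beta=\frac12$, which
  is therefore the best possible value. The data, the equation and the
  full range of the other parameters are kept. Existence is extended
  from $\nu>\frac12$ to $\nu>0$.
\item\textbf{Why is the proof shorter?}
  We use a norm that measures $|u|^2$ against the heat kernel. In this
  norm the nonlinearity is bounded, by the chain rule
  (Lemma~\ref{l:bilinear}), and the linear evolution is small, by a
  chi--square estimate (Lemma~\ref{l:eta}). Picard iteration then
  solves \eqref{e:burgers} directly. Littlewood--Paley blocks appear
  only at the end, to express the result in the terms of \cite{BCR}.
  We use no lemma from that paper, and we do not use the Hopf--Cole
  transformation.
\item\textbf{Which ideas come from earlier work?}
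  The norm is a heat kernel version of the Carleson norm of Koch and
  Tataru \cite{KT}, applied to quadratic gradient terms in
  \cite{KL,Wan}. Our proof of the bilinear estimate is the analytic
  counterpart of the BMO martingale estimate that Tevzadze \cite{Tev}
  uses for quadratic backward stochastic equations. Lemma~\ref{l:eta}
  says, with a rate, that the primitive of the initial condition has
  vanishing mean oscillation. For random power series the qualitative
  fact is due to Sledd \cite{Sle} when $\nu>\frac12$, and to Nishry and
  Paquette \cite{NP} when $\nu>0$. Bare existence of a solution is thus
  to be expected from these works. We give a direct proof, which also
  yields the rate needed for the endpoint space of \cite{BCR}.
\end{enumerate}

\section{The main result}

\subsection{Setting of the problem}

We work on $\Tb=\R/2\pi\Z$, with functions that may be complex valued,
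and write $\|\cdot\|_p$ for the norm of $L^p(\Tb)$. Times are taken in
$(0,\frac14]$, and $\ell(t)=\log\frac1t$. The data are those of
\cite[Section 6.1]{BCR}.

\begin{assumption}\label{a:u0}
  Let $(g_k)_{k\neq0}$ be independent real standard Gaussian variables,
  and let $\xi_{\pm k}=(g_k\pm\im g_{-k})/\sqrt2$ for $k\geq1$. For some
  $\nu>0$,
  \[
    u_0=\sum_{k\neq0}\phi_k\xi_k\e^{\im kx},
    \qquad
    |\phi_k|\sim|k|^{\frac12}\bigl(\log(1+|k|)\bigr)^{-\nu-\frac12},
  \]
  where $\sim$ denotes bounds from above and below up to constants.
\end{assumption}

Let $P_t=\e^{t\partial_x^2}$, so that
$\|\partial_xP_tf\|_p\leq t^{-1/2}\|f\|_p$, and set
\[
  IF(t)=\int_0^tP_{t-s}F(s)\,ds,\qquad
  \Vc(F)=\partial_xIF,\qquad
  \eta(t)=P_tu_0,\qquad
  \eta_2=\Vc(\eta^2).
\]
If $F$ is integrable on $(0,T)\times\Tb$ and
$\|F(t)\|_\infty\lesssim t^{-1}$, then $\Vc(F)$ is continuous on
$(0,T]\times\Tb$, as one sees by restarting the integral at a positive
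time. With $u=\eta+v$, the mild form of \eqref{e:burgers} is
\begin{equation}\label{e:mild}
  v=\Phi(v),\qquad \Phi(v):=\Vc\bigl((\eta+v)^2\bigr).
\end{equation}

\subsection{Besov spaces and paraproducts}

Let $(\Delta_j)_{j\geq-1}$ be the usual Littlewood--Paley blocks and
$S_n=\sum_{j<n}\Delta_j$. These operators are uniformly bounded on
every $L^p$. We recall \cite[Lemmas 2.1 and 2.4]{BCD} that, if the
spectrum of $f$ lies in $2^n\mathcal A$ for a fixed annulus
$\mathcal A$, then for $1\leq p\leq\infty$,
\begin{equation}\label{e:bernstein}
  \|\partial_xf\|_p\lesssim2^n\|f\|_p,
  \qquad
  \|P_tf\|_p\lesssim\e^{-c4^nt}\|f\|_p.
\end{equation}
These are bounds on the $L^1$ norms of convolution kernels, so they
hold on the torus. For $t\leq1$ they also hold for the block $n=-1$.
The paraproduct is $f\prec g=\sum_{n\geq1}S_{n-1}f\,\Delta_ng$, and its
$n$th term has spectrum in such an annulus. We set
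$f\succeq g=fg-f\prec g$.

As in \cite{BCR}, $\Cs^0_\kappa$ is the closure of smooth functions for
the norm $\sup_j(1+|j|^\kappa)\|\Delta_jf\|_\infty$, and
$\Ys^{\kappa,\beta}_T$ is the space of $\Cs^0_\kappa$--valued functions
with $\sup_{0<t\leq T}t^\beta\|v(t)\|_{\Cs^0_\kappa}<\infty$. Notice that
$\Cs^0_\kappa\subset L^\infty$ if $\kappa>1$.

\subsection{The statement}

The equation solved in \cite[Theorem 6.4]{BCR} is
\begin{equation}\label{e:second}
  v=4\Vc\bigl(\Vc(v\prec\eta)\prec\eta\bigr)
    +2\Vc\bigl(R(v)\prec\eta\bigr)+R(v),
\end{equation}
where $R(v)=\Vc(v^2)+\eta_2+2\Vc(v\succeq\eta)$.
By a \emph{solution} of \eqref{e:mild} or \eqref{e:second} on $(0,T]$
we mean a function $v\in L^2((0,T)\times\Tb)$ that satisfies the
equation almost everywhere. Square integrability is what gives a meaning
to $\Vc(v^2)$, and it is automatic in the spaces considered in
\cite{BCR}. We use continuous representatives whenever they exist.

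\begin{theorem}\label{t:main}
  Under Assumption~\ref{a:u0} there is a random time $T$ such that,
  almost surely, $T>0$ and the following statements hold.
  \begin{enumerate}
  \item[(a)] Equations \eqref{e:mild} and \eqref{e:second} have the same
    solutions on $(0,T']$, for every $T'\leq T$.
  \item[(b)] They have a solution $v\in\Ys^{2\nu,1/2}_T$.
  \item[(c)] Every solution in $\Ys^{\kappa,1/2}_T$, with $\kappa>1$, is
    equal to $v$.
  \item[(d)] They have no solution in $\Ys^{\kappa,\beta}_{T'}$ if
    $\kappa>1$, $\beta<\frac12$ and $T'>0$.
  \end{enumerate}
  In particular, if $\nu>\frac12$ and $\kappa\in(1,2\nu]$, then
  \eqref{e:second} has a unique solution in $\Ys^{\kappa,1/2}_T$, and
  $\eta+v$ is a mild solution of \eqref{e:burgers} on the whole of
  $(0,T]$.
\end{theorem}

The last sentence contains \cite[Theorem 6.4]{BCR} with the corrected
value of $\beta$. The solution is built in Sections~\ref{s:fix}
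and~\ref{s:eta}. Section~\ref{s:eta2} is needed only for (d).

\section{The fixed point argument}\label{s:fix}

Nothing in this section is random. Let $\Es_T$ be the space of
continuous functions on $(0,T]\times\Tb$ such that
\[
  [f]_T:=\sup_{0<t\leq T}
    \max\Bigl\{\sqrt t\,\|f(t)\|_\infty,\
      \|I(|f|^2)(t)\|_\infty^{1/2}\Bigr\}<\infty.
\]
It is a Banach space, by Minkowski's inequality and Fatou's lemma.
Integrating $I(|f|^2)(T)$ over $\Tb$ shows that
$\Es_T\subset L^2((0,T)\times\Tb)$.

\begin{lemma}\label{l:bilinear}
  If $f,g\in\Es_T$, then $[\Vc(fg)]_T\leq5[f]_T[g]_T$.
\end{lemma}
\begin{proof}
  Let $[f]_T=[g]_T=1$, $F=fg$ and $H=IF$. Then
  $\|F(t)\|_\infty\leq t^{-1}$ and, by the Cauchy--Schwarz inequality,
  $|H|\leq I|F|\leq1$. Restarting the integral at time $t/2$,
  \[
    \|H_x(t)\|_\infty
      \leq\|\partial_xP_{t/2}H(t/2)\|_\infty
        +\int_{t/2}^t\frac{ds}{s\sqrt{t-s}}
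      \leq\frac{3\sqrt2}{\sqrt t}.
  \]
  For the other half of the norm we use the chain rule,
  \[
    (\partial_t-\partial_x^2)|H|^2=2\operatorname{Re}(\bar HF)-2|H_x|^2.
  \]
  Applying $I$ to both sides gives
  \begin{equation}\label{e:energy}
    I(|H_x|^2)=\operatorname{Re}I(\bar HF)-\tfrac12|H|^2\leq I|F|\leq1.
  \end{equation}
  To justify this computation, perform it with
  $F^\epsilon=\mathbf 1_{\{t>\epsilon\}}P_\epsilon F$ and
  $H^\epsilon=IF^\epsilon$. We still have $I|F^\epsilon|\leq1$, while
  $H^\epsilon$ vanishes up to time $\epsilon$ and is a classical
  solution afterwards. Hence $I(|H^\epsilon_x|^2)\leq1$. For $t>\epsilon$
  we have $H^\epsilon(t)=P_\epsilon H(t)-P_tH(\epsilon)$, and
  $\|H(\epsilon)\|_1\to0$ because $F$ is integrable. Thus
  $H^\epsilon_x\to H_x$ pointwise, and $I(|H_x|^2)\leq1$ by Fatou's lemma.
\end{proof}

\begin{proposition}\label{p:fix}
  Let $\eta$ be any element of $\Es_T$ with $[\eta]_T\leq\frac1{40}$.
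  Then the equation $u=\eta+\Vc(u^2)$ has a solution $u\in\Es_T$ with
  \[
    [u-\eta]_t\leq20[\eta]_t^2\qquad\text{for all }t\leq T.
  \]
  Every solution $u'\in\Es_T$ such that $[u']_t\to0$ as $t\to0$ is equal
  to $u$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{l:bilinear}, the map $u\mapsto\eta+\Vc(u^2)$ sends the
  closed set
  \[
    \{u\in\Es_T:[u]_t\leq2[\eta]_t\text{ for all }t\leq T\}
  \]
  into itself, with Lipschitz constant at most
  $20[\eta]_T\leq\frac12$. Its fixed point satisfies
  $[u-\eta]_t\leq5[u]_t^2\leq20[\eta]_t^2$.

  The difference $z=u-u'$ solves $z=\Vc(z(u+u'))$. For small $t_0$ we
  have $5[u+u']_{t_0}<1$, so $z=0$ on $(0,t_0]$. After $t_0$ the function
  $u+u'$ is bounded by some $M$, hence
  \[
    \|z(t)\|_\infty\leq M\int_{t_0}^t(t-s)^{-\frac12}\|z(s)\|_\infty\,ds.
  \]
  It follows that $z$ vanishes on consecutive intervals of length
  $(4M)^{-2}$, up to time $T$.
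\end{proof}

\section{Stochastic objects}

\subsection{The size of $\eta$}\label{s:eta}

The next lemma is the only probabilistic input for existence and
uniqueness.

\begin{lemma}\label{l:eta}
  There is an almost surely finite random variable $K$ such that
  $[\eta]_t\leq K\ell(t)^{-\nu}$ for all $t\leq\frac14$.
\end{lemma}
\begin{proof}
  By Jensen's inequality, $s\mapsto P_{t-s}|\eta(s)|^2$ is pointwise
  non--increasing on $(0,t]$. Therefore
  \[
    t|\eta(t)|^2\leq I(|\eta|^2)(t)
      \leq2\int_0^{t/2}P_{t-s}|\eta(s)|^2\,ds.
  \]
  Let $4^{-n-1}<t\leq4^{-n}$, with $n\geq1$, and divide $\Tb$ into $2^n$
  equal arcs $J$. For $s\leq t/2$ the kernel of $P_{t-s}$ on the line is
  at most $C2^n\exp(-4^{n-1}y^2)$. Summing over the arcs and their
  periodic copies, we bound the last integral by $C\max_JZ_J$, where
  \[
    Z_J=2^n\int_0^{4^{-n}}\!\!\int_J|\eta(s,y)|^2\,dy\,ds.
  \]
  It is enough to show that, almost surely,
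  $\max_JZ_J\lesssim n^{-2\nu}$.

  Set $w_k=|\phi_k|^2\int_0^{4^{-n}}\e^{-2k^2s}\,ds$, so that
  $w_k\leq|\phi_k|^2\min\{4^{-n},k^{-2}\}$. Assumption~\ref{a:u0} gives
  \[
    w_k\lesssim
    \begin{cases}
      2^{-n}n^{-2\nu-1},&|k|\leq2^n,\\
      |k|^{-1}(\log|k|)^{-2\nu-1},&|k|>2^n.
    \end{cases}
  \]
  Hence $2^n\sup_kw_k\lesssim n^{-2\nu-1}$ and, since $\nu>0$,
  $\sum_kw_k\lesssim n^{-2\nu}$.

  Now $Z_J$ is a non--negative quadratic form in $(g_k)$, with trace
  $\E Z_J=2\pi\sum_kw_k$. Its operator norm is at most
  $2\pi2^n\sup_kw_k$, as we see by replacing $J$ with $\Tb$ and using
  Plancherel's identity. So its eigenvalues $\lambda_i\geq0$ satisfy
  \[
    \lambda_i\leq\Lambda,\qquad \sum_i\lambda_i\leq n\Lambda,
    \qquad\text{where }\Lambda=An^{-2\nu-1}
  \]
  and $A$ does not depend on $n$ or $J$. We conclude with the usual
  chi--square estimate (compare \cite[Lemma 1]{LM}). Since
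  $(1-y)^{-1/2}\leq\e^y$ on $[0,\frac12]$,
  \[
    \E\exp\Bigl(\frac{Z_J}{4\Lambda}\Bigr)
      =\prod_i\Bigl(1-\frac{\lambda_i}{2\Lambda}\Bigr)^{-\frac12}
      \leq\e^{n/2}.
  \]
  Thus $\Prob[\max_JZ_J>8An^{-2\nu}]\leq2^n\e^{-3n/2}$, which is
  summable. The Borel--Cantelli lemma completes the proof, as each
  $Z_J$ is almost surely finite.
\end{proof}

Lemma~\ref{l:eta} and Proposition~\ref{p:fix} already solve the Burgers
equation. As soon as $K\ell(T)^{-\nu}\leq\frac1{40}$, they give a
solution $v=u-\eta$ of \eqref{e:mild} with
\begin{equation}\label{e:rate}
  \|v(t)\|_\infty\leq20K^2\,t^{-\frac12}\ell(t)^{-2\nu},
  \qquad t\leq T.
\end{equation}
It is the only solution in $\Es_T$ such that $[v]_t\to0$ as $t\to0$.

\subsection{The singularity of $\eta_2$}\label{s:eta2}

We use the inequality of Carbery and Wright \cite[Theorem 8]{CW} in the
following form. There is an absolute constant $C$ such that, for every
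non--zero real polynomial $X$ of degree at most two in finitely many
independent standard Gaussian variables, and every $a>0$,
\begin{equation}\label{e:cw}
  \Prob[|X|<a]\leq Ca^{\frac12}(\E|X|^2)^{-\frac14}.
\end{equation}
The inequality passes to $L^2$ limits. It also holds for complex
polynomials, by considering the real or the imaginary part.

\begin{lemma}\label{l:eta2}
  Almost surely, $\limsup_{t\to0}t^\beta\|\eta_2(t)\|_\infty=\infty$ for
  every $\beta<\frac12$.
\end{lemma}
\begin{proof}
  For an integer $N\geq2$ let $t=N^{-2}$ and $X_N=\eta_2(t,0)$. Then
  $X_N=\sum_{m,n}c_{mn}\xi_m\xi_n$, where
  \[
    c_{mn}=\im(m+n)\phi_m\phi_n
      \int_0^t\e^{-(m+n)^2(t-s)-(m^2+n^2)s}\,ds.
  \]
  The sums over $|m|,|n|\leq M$ converge to $X_N$ in $L^2(\Prob)$ by
  dominated convergence, because $\E|\eta(s,y)|^2$, which does not depend
  on $y$, is integrable against $(t-s)^{-1/2}\,ds$. The coefficients are
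  symmetric and $c_{m,-m}=0$, so Wick's formula gives
  $\E|X_N|^2=2\sum_{m,n}|c_{mn}|^2$. For $N<m,n\leq2N$ the integral above
  is at least $\e^{-16}N^{-2}$, hence
  $|c_{mn}|\gtrsim(\log N)^{-2\nu-1}$. Therefore
  \[
    \E|X_N|^2\gtrsim N^2(\log N)^{-4\nu-2}.
  \]
  By \eqref{e:cw}, $\Prob[|X_N|<N^\gamma]\to0$ for each $\gamma<1$. So,
  almost surely, for each rational $\gamma<1$ we have
  $|X_N|\geq N^\gamma$ infinitely often. It remains to choose
  $\gamma>2\beta$.
\end{proof}

\begin{remark}\label{r:slip}
  The range $\beta>\frac14$ in \cite{BCR} comes from the bound on
  $\E|\Delta_j(\eta^2)_x|^2$ just before formula (4.3) of that paper,
  which is carried out in dimension $d$. There a sum over $|k|\sim2^j$ is
  estimated by the size of one term, and the number of terms, of order
  $2^{jd}$, is lost. Restoring it adds $\frac d2$ to the exponent called
  $\chi_1$. For the Burgers equation this moves the threshold from
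  $\frac14$ to $\frac12$, in agreement with Lemma~\ref{l:eta2}.
\end{remark}

\section{The result in logarithmic spaces}

It remains to compare our solution with the formulation of \cite{BCR}.
We fix a realization for which Lemmas~\ref{l:eta} and~\ref{l:eta2} hold.

\subsection{The iterated equation}

\begin{lemma}\label{l:equiv}
  If $T$ is small enough, depending only on $K$ and $\nu$, then
  \eqref{e:mild} and \eqref{e:second} have the same solutions on $(0,T]$.
\end{lemma}
\begin{proof}
  Set $Lz=2\Vc(z\prec\eta)$. Since $R(v)=\Phi(v)-Lv$, equation
  \eqref{e:second} reads
  \[
    (1+L)\bigl(v-\Phi(v)\bigr)=0.
  \]
  Consider the norm $|z|_T=\sup_{t\leq T}t^{-1/2}\int_0^t\|z(s)\|_1\,ds$.
  For $v\in L^2((0,T)\times\Tb)$ both $|v|_T$ and $|\Phi(v)|_T$ are
  finite, the latter because
  $\|\partial_xP_t(u^2)\|_1\leq t^{-1/2}\|u\|_2^2$. So it suffices to
  prove that $|Lz|_T\leq\frac12|z|_T$. This shows at once that all terms
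  are defined and that $1+L$ is injective.

  The multiplier of $\Delta_nP_{4^{-n}}^{-1}$ is a dilation of a fixed
  test function. Hence, by Lemma~\ref{l:eta},
  $\|\Delta_nu_0\|_\infty\lesssim\|\eta(4^{-n})\|_\infty
  \lesssim K2^nn^{-\nu}$ for $n\geq1$. Applying \eqref{e:bernstein} to
  each term of the paraproduct,
  \[
    \begin{aligned}
      \|Lz(t)\|_1
        &\lesssim K\sum_{n\geq1}\int_0^t2^n\e^{-c4^n(t-s)}\,
          \|z(s)\|_1\,2^nn^{-\nu}\e^{-c4^ns}\,ds\\
        &\leq Kt^{-\frac12}|z|_T\sum_{n\geq1}n^{-\nu}\,4^nt\,\e^{-c4^nt}.
    \end{aligned}
  \]
  The last sum tends to $0$ with $t$. Indeed, each of its terms does,
  $\sum_n4^nt\e^{-c4^nt}$ is bounded, and $n^{-\nu}\to0$. An integration
  in time gives the claim.
\end{proof}

\subsection{Localization in frequency}

From now on implicit constants may depend on the realization, on $T$ and
on the solution, but not on $t$ or $j$. The next lemma says that at time
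$t$ only frequencies close to $t^{-1/2}$ matter.

\begin{lemma}\label{l:blocks}
  If $v$ solves \eqref{e:mild} on $(0,T]$ and
  $\|v(t)\|_\infty\lesssim t^{-1/2}$, then
  \[
    \|\Delta_jv(t)\|_\infty\lesssim\min\{2^{-j}t^{-1},\,2^j\ell(t)\}.
  \]
\end{lemma}
\begin{proof}
  The block $v_j=\Delta_jv$ solves $\partial_tv_j=\partial_x^2v_j+F_j$,
  where $F_j=\Delta_j\partial_x(\eta+v)^2$ and
  $\|F_j(s)\|_\infty\lesssim2^js^{-1}$. Duhamel's formula from time $t/2$
  and \eqref{e:bernstein} give
  \[
    \|v_j(t)\|_\infty
      \lesssim\e^{-c4^jt/2}t^{-\frac12}+4^{-j}2^jt^{-1}
      \lesssim2^{-j}t^{-1}.
  \]
  Next let $t_j=4^{-j-1}T$. For $t\geq t_j$ the hypothesis gives
  $\|v_j(t)\|_\infty\lesssim2^j$. For $s\leq t_j$ we have
  $\|\partial_sv_j(s)\|_\infty\lesssim4^js^{-1/2}+2^js^{-1}
  \lesssim2^js^{-1}$. Integrating over $[t,t_j]$ yields
  $\|v_j(t)\|_\infty\lesssim2^j\ell(t)$ for $t<t_j$.
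\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

Choose $T$, as a function of $K$, so that
$K\ell(T)^{-\nu}\leq\frac1{40}$ and Lemma~\ref{l:equiv} applies to every
$T'\leq T$. This gives (a), and it is enough to consider \eqref{e:mild}.
Let $v$ be the solution in \eqref{e:rate}.

\smallskip\noindent\emph{Proof of} (b).
If $t^{-1/4}\leq2^j\leq t^{-1}$, then $j\sim\ell(t)$, and \eqref{e:rate}
gives $\|\Delta_jv(t)\|_\infty\lesssim t^{-1/2}j^{-2\nu}$. For all other
$j$, Lemma~\ref{l:blocks} gives
$\|\Delta_jv(t)\|_\infty\lesssim t^{-1/2}2^{-j/2}$. The second bound
also shows that $v(t)$ is the limit of $S_nv(t)$ in $\Cs^0_{2\nu}$. Hence
$v\in\Ys^{2\nu,1/2}_T$.

\smallskip\noindent\emph{Proof of} (c).
Let $v'\in\Ys^{\kappa,1/2}_T$ be a solution, with $\kappa>1$. Then
$\|v'(t)\|_\infty\lesssim t^{-1/2}$ and Lemma~\ref{l:blocks} applies. The
blocks with $2^j\sqrt t\leq\ell(t)^{-2}$ or $2^j\sqrt t\geq\ell(t)$
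contribute $O(t^{-1/2}\ell(t)^{-1})$ to $\|v'(t)\|_\infty$, by summing two
geometric series. For small $t$ there are $O(\log\ell(t))$ other blocks.
They have $j\sim\ell(t)$, so each is $O(t^{-1/2}\ell(t)^{-\kappa})$. Since
$\kappa>1$, we obtain
\[
  \|v'(t)\|_\infty\lesssim t^{-\frac12}\ell(t)^{-1},
  \qquad
  \|I(|v'|^2)(t)\|_\infty\leq\int_0^t\|v'(s)\|_\infty^2\,ds
    \lesssim\ell(t)^{-1}.
\]
Thus $\eta+v'\in\Es_T$ and $[\eta+v']_t\to0$. By
Proposition~\ref{p:fix}, $v'=v$.

\smallskip\noindent\emph{Proof of} (d).
Suppose that $v'\in\Ys^{\kappa,\beta}_{T'}$ is a solution, with
$\kappa>1$ and $\beta<\frac12$. We may assume $T'\leq T$. Then
$\|v'(t)\|_\infty\lesssim t^{-\beta}$ and
$\eta_2=v'-\Vc(v'(v'+2\eta))$. Therefore
\[
  \|\eta_2(t)\|_\infty
    \lesssim t^{-\beta}+\int_0^t(t-s)^{-\frac12}s^{-\beta-\frac12}\,ds
    \lesssim t^{-\beta},
\]
which contradicts Lemma~\ref{l:eta2}.\qed

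\end{document}
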